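\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\ltensor}{\otimes^{L}}
\newcommand{\RG}{R\Gamma}

\title[Finiteness theorems via Brown's criterion]{Finiteness theorems for
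pseudo-coherent complexes via Brown's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Using derived algebraic geometry, Hall and Li proved that relative
  pseudo-coherence is preserved by pushforward along proper and tame
  morphisms of algebraic stacks. We give a short proof that involves
  only classical stacks and chain complexes. It rests on a variant of
  Brown's finiteness criterion from group theory, which we apply
  twice: once on a smooth chart and once to a truncated \v{C}ech
  complex. The argument also yields their extension to non-tame
  morphisms with finite diagonal.
\end{abstract}
\maketitle

\section{Introduction}
Grothendieck's coherence theorem \cite[Th\'eor\`eme 3.2.1]{EGA} says
that the higher direct images of a coherent sheaf under a proper
morphism of noetherian schemes are again coherent.

Over a general base $S$, the role of coherent sheaves is played by the
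complexes that are pseudo-coherent relative to $S$ (see
\S\ref{S:affine}). Illusie conjectured that these are stable under
proper pushforward, and he settled the case of projective morphisms
\cite[Conjecture 2.1, Th\'eor\`eme 2.2]{Ill}. Kiehl settled the case
of proper morphisms of schemes with target $S$ \cite[Theorem
2.9']{Kie}. Hall and Li recently established the conjecture in the
following generality.

\begin{theorem}[{\cite[Theorem 1.1]{HL}}]\label{thm:tame}
  Let $S$ be an algebraic stack and let $f\colon X\to Y$ be a proper
  and tame morphism between algebraic stacks locally of finite type
  over $S$. If $M\in\Dqc(X)$ is pseudo-coherent relative to $S$, then
  so is $Rf_*M$.
\end{theorem}

The purpose of this article is to give a simpler proof of Theorem
\ref{thm:tame}.

The theorem is false without tameness \cite[Example 5.2]{HL}, but it
can be repaired by a twist. Following Hall and Li, call
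$P\in\Dqc(X)$ \emph{$Y$-compact} if its restriction to $X\times_YW$ is
a compact object for every affine scheme $W$ smooth over $Y$. Our
argument proves the twisted statement as well.

\begin{theorem}[{\cite[Theorem 1.4]{HL}}]\label{thm:twisted}
  Let $S$ be an algebraic stack and let $f\colon X\to Y$ be a proper
  morphism with finite diagonal between algebraic stacks locally of
  finite type over $S$. Let $P\in\Dqc(X)$ be $Y$-compact. If
  $M\in\Dqc(X)$ is pseudo-coherent relative to $S$, then so is
  $Rf_*(P\ltensor M)$.
\end{theorem}

For their variant with good moduli spaces, see Remark \ref{rem:gms}.

\subsection{Methods}
Noetherian approximation reduces Theorem \ref{thm:tame} to the case
where $Y=S=\Spec A$ and $X$ is the base change of a proper and tame
stack $X_0$ over a noetherian ring $A_0$. One would then like to
compare $M$ with complexes $M_\lambda\ltensor_{A_\lambda}A$, where
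$M_\lambda$ is coherent and defined over a noetherian subring
$A_\lambda\subseteq A$. The difficulty is that $X_0$ need not be flat
over $A_0$, so these are not complexes of $\Orb_X$-modules. Hall and
Li overcome this by replacing $X$ with a derived fiber product. This
requires relative pseudo-coherence over animated rings, base change
for derived stacks, and a limit theorem for $\infty$-categories of
truncated modules \cite[\S\S3--5, Appendix B]{HL}.

We need none of these, because we never use an $\Orb_X$-module
structure on $M_\lambda\ltensor_{A_\lambda}A$ and never descend $M$.
After truncating $M$, we let $M_\lambda$ run through \emph{all} of its
coherent subcomplexes over finitely generated subalgebras
$A_\lambda$, and we consider the direct system
\[
  C_\lambda=\cone(M_\lambda\ltensor_{A_\lambda}A\to M)
\]
of complexes on $X_0$. Over a ring, pseudo-coherence is equivalent to
the cohomology of such a system of cones being essentially zero
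(Proposition \ref{prop:brown}). This condition only involves
abelian groups, and the cones do not change when $A_\lambda\to A$ is
replaced by $A_\lambda[x]\to A[x]$. So the hypothesis on $M$, which
concerns $A[x]$, and the desired conclusion, which concerns $A$,
become statements about the same system. A \v{C}ech complex leads from
one to the other.

\subsection{Related results}
The characterization of finiteness by products in Lemma
\ref{lem:products} is due to Bieri and Eckmann \cite{BE} for modules
and to Brown \cite{Bro75} for complexes. Proposition \ref{prop:brown}
and its proof are modelled on Brown's criterion for a group to be of
type $\mathrm{FP}_n$ \cite[Lemma 2.1, Theorem 2.2]{Bro87}. What appears
to be new is to let the ring vary in that criterion and so use it to
pass from $A[x]$ to $A$. Commutation with products is used in
\cite{AJS} to characterize relatively perfect complexes.

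Reduction to the noetherian case is already Kiehl's strategy
\cite{Kie}. Derived versions of it occur in \cite[Proposition
5.5.5]{Lur}, \cite{Toe} and \cite{HL}. Other special cases of Theorem
\ref{thm:tame} are covered by \cite[Theorem 5.6.0.2]{SAG} and
\cite[Tag 0CTN]{Stacks}. Our preliminary reductions in
\S\S\ref{S:approx}--\ref{S:twist}, namely the embedding of $X$ in a
finitely presented stack and the passage to a compact generator,
follow \cite[\S6]{HL}. Hall and Li go on to apply their base change
results for cohomologically proper morphisms \cite[Theorems 1.5 and
5.3]{HL}. We bypass those two results and do not reprove them.

\subsection{Organization of the article}
The criterion is proved in \S\ref{S:affine} and applied to stacks in
\S\ref{S:global}. Theorem \ref{thm:tame} is deduced in
\S\ref{S:approx}. The additional arguments for Theorem
\ref{thm:twisted} are in \S\ref{S:twist}.

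\subsection{Conventions}
Rings are commutative and algebraic stacks are as in \cite{Stacks}.
For $\Dqc(X)$ and its functoriality we refer to \cite[\S1]{HR17}. A
stack (resp.\ morphism) is \emph{tame} if its stabilizers (resp.\
relative stabilizers) are finite and linearly reductive. Thus a proper
and tame morphism has finite diagonal. Complexes are graded
cohomologically. Direct systems are indexed by directed sets, and the
transition maps in a direct system of complexes are chain maps. We
write $K^I$ for the product of copies of $K$ indexed by a set $I$.

\section{Affine case}\label{S:affine}
Let $R$ be a ring and $m\in\Z$. An object $K\in\D(R)$ is
\emph{$m$-pseudo-coherent} if it receives a map from a perfect complex
whose cone lies in $\D^{<m}(R)$. It is \emph{pseudo-coherent} if this
holds for every $m$. Both properties are stable under derived base
change. Over a noetherian ring, a bounded complex with finitely
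generated cohomology is pseudo-coherent.

Let $B$ be a finitely generated $R$-algebra. A complex of $B$-modules
is ($m$-)pseudo-coherent \emph{relative to $R$} if it is
($m$-)pseudo-coherent over $R[x]=R[x_1,\dots,x_r]$ for one, or
equivalently every, surjection $R[x]\to B$. This notion is smooth
local, so it makes sense for algebraic stacks; see \cite[Tags 065H and
0CSM]{Stacks}.

For $K\in\D(R)$ and a set $I$, let $Z_I(K)$ be the cone of the natural
map $K\ltensor_RR^I\to K^I$.

\begin{lemma}\label{lem:products}
  A complex $K\in\D^-(R)$ is $m$-pseudo-coherent if and only if
  $Z_I(K)\in\D^{<m}(R)$ for every set $I$.
\end{lemma}
\begin{proof}
  Let $K'$ be the cone of a map $P\to K$ with $P$ perfect. Then
  $Z_I(K)\simeq Z_I(K')$ because $Z_I(P)\simeq0$. Also, if $K'$ is
  $m$-pseudo-coherent, then so is $K$ by the octahedral axiom.

  If $K$ is $m$-pseudo-coherent, then we can arrange that
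  $K'\in\D^{<m}(R)$, and so $Z_I(K')\in\D^{<m}(R)$. For the converse,
  suppose that $K\in\D^{\leq n}(R)$. We use induction on $n$, the case
  $n<m$ being trivial. Let $n\geq m$ and put $N=\HH^n(K)$. The
  cokernel of $N\otimes_RR^I\to N^I$ is $\HH^n(Z_I(K))=0$. Take $I=N$.
  The identity map, viewed as an element of $N^I$, is then the image
  of a finite sum $\sum_{j=1}^s u_j\otimes r_j$, so the $u_j$ generate
  $N$. They define a map $R^s[-n]\to K$ whose cone $K'$ lies in
  $\D^{\leq n-1}(R)$, and the inductive hypothesis applies to $K'$.
\end{proof}

In particular, $m$-pseudo-coherence is stable under extensions and
direct summands.

A direct system $(G_\lambda)$ in an abelian category is
\emph{essentially zero} if for every $\lambda$ there is a
$\mu\geq\lambda$ such that $G_\lambda\to G_\mu$ is zero. Additive
functors preserve this property.

\begin{example}\label{ex:middle}
  Let $G'_\lambda\to G_\lambda\to G''_\lambda$ be an exact sequence of
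  direct systems. If the outer systems are essentially zero, then so
  is the middle one. Indeed, if $G''_\lambda\to G''_\mu$ and
  $G'_\mu\to G'_\nu$ are zero, then $G_\lambda\to G_\nu$ is zero.
\end{example}

\begin{example}\label{ex:powers}
  A direct system of abelian groups $(G_\lambda)$ is essentially zero
  if and only if $\varinjlim_\lambda(G_\lambda^I)=0$ for every set
  $I$. Necessity is clear. For sufficiency, take $I=G_\lambda$: the
  image of $\mathrm{id}\in G_\lambda^I$ in $G_\mu^I$ is the transition
  map.
\end{example}

One can construct a free resolution of a bounded above complex without
making choices, by taking at each step the free module on all elements
of the module to be covered. This construction is functorial in the
pair consisting of the ring and the complex. Hence the direct systems
of free resolutions used below exist.

\begin{proposition}\label{prop:brown}
  Let $(R_\lambda)$ be a direct system of rings with colimit $R$, and
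  let $(L_\lambda\to R)$ be a direct system of free resolutions of $R$
  over the $R_\lambda$. Let $(K_\lambda)$ be a direct system of
  pseudo-coherent complexes of $R_\lambda$-modules, all zero above
  some fixed degree, with colimit $K$. Put
  \[
    C_\lambda=\cone(K_\lambda\otimes_{R_\lambda}L_\lambda\to K).
  \]
  Then $K$ is $m$-pseudo-coherent over $R$ if and only if the system
  $(\HH^n(C_\lambda))_\lambda$ is essentially zero for every
  $n\geq m$.
\end{proposition}
\begin{proof}
  Take a direct system of free resolutions $F_\lambda\to K_\lambda$,
  all zero above some fixed degree. The quasi-isomorphisms
  \[
    K_\lambda\otimes_{R_\lambda}L_\lambda\longleftarrow
    F_\lambda\otimes_{R_\lambda}L_\lambda\longrightarrow
    F_\lambda\otimes_{R_\lambda}R
  \]
  commute with the transition maps and with the maps to $K$. We may
  therefore replace $C_\lambda$ by the cone of
  $F_\lambda\otimes_{R_\lambda}R\to K$. Now $F=\varinjlim F_\lambda$
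  is a flat resolution of $K$ over $R$, so $Z_I(K)$ is the cone of the
  composition
  \[
    F\otimes_RR^I=\varinjlim_\lambda\bigl(F_\lambda\otimes_{R_\lambda}R^I\bigr)
    \longrightarrow
    \varinjlim_\lambda\bigl((F_\lambda\otimes_{R_\lambda}R)^I\bigr)
    \longrightarrow K^I.
  \]
  Each $F_\lambda\otimes_{R_\lambda}R$ is pseudo-coherent over $R$, so
  the first arrow is a quasi-isomorphism by Lemma \ref{lem:products}.
  The cone of the second arrow is $\varinjlim_\lambda(C_\lambda^I)$.
  Hence
  \[
    \HH^n(Z_I(K))\simeq\varinjlim_\lambda\bigl(\HH^n(C_\lambda)^I\bigr),
  \]
  and we conclude by Lemma \ref{lem:products} and Example
  \ref{ex:powers}.
\end{proof}

\section{Globalizing}\label{S:global}
In this section, $A_0$ is a noetherian ring and $X_0$ is an algebraic
stack of finite type over $A_0$ with affine diagonal. Fix a smooth
surjection $U\to X_0$ with $U$ affine. The terms $U_p$ of its \v{C}ech
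nerve are then affine. For an $A_0$-algebra $A$, put
$X_A=X_0\times_{\Spec A_0}\Spec A$. Since $X_A\to X_0$ is affine, we
may regard a quasi-coherent sheaf on $X_A$ as a quasi-coherent sheaf
on $X_0$ with an action of $A$ extending that of $A_0$.

Call a functor $\QCoh(X_0)\to\Mod(A_0)$ \emph{flat} if it is
$A_0$-linear, exact, and preserves direct sums. It then preserves all
colimits. If $T$ is a bounded complex of flat functors and $M$ is a
complex in $\QCoh(X_0)$, we write $T(M)$ for the total complex of the
$T^p(M^q)$. If $M$ is a complex in $\QCoh(X_A)$, then $T(M)$ is a
complex of $A$-modules by functoriality.

\begin{lemma}\label{lem:cech}
  Let $d\geq0$, and assume that $\HH^n(X_0,F)=0$ for all $n>d$ and all
  $F\in\QCoh(X_0)$. Then there is a complex of flat functors
  $T=(T^0\to\dots\to T^d)$ such that $T(M)\simeq\RG(X_A,M)$ in $\D(A)$
  for every $A_0$-algebra $A$ and every bounded complex $M$ in
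  $\QCoh(X_A)$.
\end{lemma}
\begin{proof}
  The functors $\check C^p(F)=F(U_p)$ are flat, and the total \v{C}ech
  complex $\check C(M)$ computes $\RG(X_A,M)$. Put
  $T=\tau^{\leq d}\check C$. The inclusion $T(F)\to\check C(F)$ is a
  quasi-isomorphism for every sheaf $F$, hence for every bounded
  complex. It remains to see that
  $T^d=\ker(\check C^d\to\check C^{d+1})$ is flat. It clearly
  preserves direct sums. Applying the complex
  $\check C^d\to\check C^{d+1}\to\cdots$ to a short exact sequence
  $0\to F'\to F\to F''\to0$ and taking cohomology, we get an exact
  sequence
  \[
    0\to T^d(F')\to T^d(F)\to T^d(F'')\to\HH^{d+1}(X_0,F')=0.\qedhere
  \]
\end{proof}

The next result contains the passage from noetherian to arbitrary
bases.

\begin{theorem}\label{thm:key}
  Let $T$ be a bounded complex of flat functors with $T^p=0$ for
  $p>d$. Assume that the cohomology of $T(F)$ is finitely generated
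  over $A'$ whenever $A'$ is a finitely generated $A_0$-algebra and
  $F$ is a coherent sheaf on $X_{A'}$. Let $A$ be any $A_0$-algebra
  and let $M$ be a bounded complex in $\QCoh(X_A)$. If $M$ is
  $m$-pseudo-coherent relative to $A$, then $T(M)$ is
  $(m+d)$-pseudo-coherent over $A$.
\end{theorem}
\begin{proof}
  Consider all pairs $\lambda=(A_\lambda,M_\lambda)$, where
  $A_\lambda\subseteq A$ is a finitely generated $A_0$-subalgebra and
  $M_\lambda\subseteq M$ is a subcomplex of coherent sheaves on
  $X_{A_\lambda}$. They are directed under inclusion. We have
  $A=\varinjlim A_\lambda$ and $M=\varinjlim M_\lambda$, since a
  quasi-coherent sheaf on a noetherian stack is the union of its
  coherent subsheaves \cite[Proposition 15.4]{LMB}. Take a direct
  system of free resolutions $L_\lambda\to A$ over the $A_\lambda$,
  and form the direct system
  \[
    C_\lambda=\cone(M_\lambda\otimes_{A_\lambda}L_\lambda\to M)
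  \]
  of complexes in $\QCoh(X_0)$.

  We first evaluate this system on $U$. Choose a surjection
  $A_0[x]\to\Orb(U)$, where $x=(x_1,\dots,x_r)$. Then $M_\lambda(U)$
  is a bounded complex of finitely generated modules over the
  noetherian ring $A_\lambda[x]$, so it is pseudo-coherent. The
  colimit $M(U)$ is $m$-pseudo-coherent over $A[x]$ by hypothesis.
  Moreover, $L_\lambda[x]=L_\lambda\otimes_{A_\lambda}A_\lambda[x]$ is
  a free resolution of $A[x]$ over $A_\lambda[x]$, and
  \[
    C_\lambda(U)=\cone\bigl(M_\lambda(U)\otimes_{A_\lambda[x]}L_\lambda[x]\to M(U)\bigr).
  \]
  By Proposition \ref{prop:brown} for the rings $A_\lambda[x]$, the
  system $(\HH^q(C_\lambda(U)))_\lambda$ is essentially zero for
  $q\geq m$. The functor $F\mapsto F(U)$ is exact and faithful on
  $\QCoh(X_0)$, so
  \begin{equation}\label{eq:local}
    (\sH^q(C_\lambda))_\lambda\ \text{is essentially zero for every } q\geq m.
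  \end{equation}

  We now apply $T$ to the same system. The complex $T(C_\lambda)$ has
  a finite filtration, natural in $\lambda$, with graded pieces
  $T^p(C_\lambda)[-p]$ for $p\leq d$. Since $T^p$ is exact, the $n$th
  cohomology group of such a piece is $T^p(\sH^{n-p}(C_\lambda))$. By
  \eqref{eq:local} and Example \ref{ex:middle}, the system
  $(\HH^n(T(C_\lambda)))_\lambda$ is essentially zero for every
  $n\geq m+d$. As the $T^p$ preserve colimits and the terms of
  $L_\lambda$ are free, we have $T(M)=\varinjlim T(M_\lambda)$ and,
  naturally in $\lambda$,
  \[
    T(C_\lambda)\cong\cone\bigl(T(M_\lambda)\otimes_{A_\lambda}L_\lambda\to T(M)\bigr).
  \]
  The complexes $T(M_\lambda)$ are uniformly bounded. By the
  assumption on $T$, they have finitely generated cohomology over the
  noetherian rings $A_\lambda$, so they are pseudo-coherent.
  Proposition \ref{prop:brown}, now for the rings $A_\lambda$, shows
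  that $T(M)$ is $(m+d)$-pseudo-coherent over $A$.
\end{proof}

\section{Approximating}\label{S:approx}
To deduce Theorem \ref{thm:tame}, we use four standard facts about
classical algebraic stacks.
\begin{enumerate}[label=\normalfont(\Alph*)]
\item\label{fact:approx} Let $X\to\Spec A$ be proper with finite
  diagonal. Then there are a noetherian subring $A_0\subseteq A$, a
  proper morphism $X_0\to\Spec A_0$ with finite diagonal, and a closed
  immersion $i\colon X\to X_A$ over $A$. If $X$ is tame, then $X_0$
  can be chosen tame \cite[Theorems C and D, Appendix B]{Ryd15}.
\item\label{fact:coherence} On a proper algebraic stack over a
  noetherian ring, the cohomology modules of a coherent sheaf are
  finitely generated \cite[Theorem 1.2]{Ols}.
\item\label{fact:cd} If $X$ is quasi-compact, quasi-separated and
  tame, then there is a $d\geq0$ such that $\RG(X,-)$ sends
  $\Dqc^{<m}(X)$ into $\D^{<m+d}(\Z)$ for all $m$
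  \cite[Theorem 2.1]{HR15}, \cite[Lemma 4.5]{HR17}. Consequently, for
  a proper and tame morphism $f$, the functor $Rf_*$ on $\Dqc$
  commutes with flat base change \cite[Theorem 2.6]{HR17}.
\item\label{fact:strict} If $X$ is quasi-compact with affine diagonal,
  then every bounded object of $\Dqc(X)$ is represented by a bounded
  complex in $\QCoh(X)$ \cite[Theorem C.1]{HNR}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
  By \ref{fact:cd}, the statement is smooth local on $S$ and $Y$, so
  let $S=\Spec R$ and $Y=\Spec B$. Choose a surjection
  $A=R[y_1,\dots,y_s]\to B$. We must show that $\RG(X,M)$ is
  pseudo-coherent over $A$. A polynomial ring over $A$ is also one
  over $R$, so $M$ is pseudo-coherent relative to $A$. The morphism
  $X\to\Spec A$ is proper and tame, so \ref{fact:approx} provides a
  proper and tame $X_0\to\Spec A_0$ and a closed immersion
  $i\colon X\to X_A$. If $A[x]$ surjects onto the ring of an affine
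  chart of $X_A$, then it surjects onto the ring of the induced chart
  of $X$. Hence $i_*M$ is pseudo-coherent relative to $A$, and we may
  assume that $X=X_A$.

  Choose $d$ as in \ref{fact:cd} for $X_0$. The same $d$ works for
  $X$, which is affine over $X_0$. Let $T$ be as in Lemma
  \ref{lem:cech}. By \ref{fact:coherence}, it satisfies the assumption
  of Theorem \ref{thm:key}. Fix $m\in\Z$ and consider the triangle
  \[
    \RG(X,\tau^{<m}M)\to\RG(X,M)\to\RG(X,\tau^{\geq m}M).
  \]
  The first term lies in $\D^{<m+d}(A)$, so it is
  $(m+d)$-pseudo-coherent. The complex $\tau^{\geq m}M$ is bounded and
  $m$-pseudo-coherent relative to $A$, so the third term is
  $(m+d)$-pseudo-coherent by \ref{fact:strict} and Theorem
  \ref{thm:key}. Thus $\RG(X,M)$ is $(m+d)$-pseudo-coherent for every
  $m$.
\end{proof}

\begin{remark}
  For a given $m$, the proof only uses that $M$ is
  $m$-pseudo-coherent relative to $S$. So it also gives the finer
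  statement that $\RG(X,M)$ is then $(m+d)$-pseudo-coherent over $A$
  (cf.\ \cite[Theorem 2.9]{Kie} and \cite[Remark 6.1]{HL}).
\end{remark}

\begin{remark}\label{rem:gms}
  The second paragraph of the proof uses three properties of the
  finite type $A_0$-stack $X_0$: affine diagonal, finite cohomological
  dimension, and finiteness of coherent cohomology on each $X_{A'}$.
  They also hold when $X_0$ has affine diagonal and a good moduli
  space that is proper over $A_0$ \cite[Proposition 4.7, Theorem
  4.16]{Alp}. Under the hypotheses of \cite[Theorem 1.3]{HL}, the
  approximation theorems of \cite{Ryd23} and \cite{AHR} provide such
  an $X_0$ in place of \ref{fact:approx}, as explained in
  \cite[\S6]{HL}. Granting that approximation step, the proof above
  gives that theorem too.
\end{remark}

\section{Twisting}\label{S:twist}
Let $X$ be a quasi-compact and quasi-separated algebraic stack and let
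$P\in\Dqc(X)$ be compact. Then $P$ is perfect \cite[Lemma 4.4]{HR17}.
Its dual $P^\vee$ is compact, being a retract of
$P^\vee\ltensor P\ltensor P^\vee$. Thus
$\RG(X,P\ltensor-)\simeq R\Hom(P^\vee,-)$ preserves direct sums. By
\cite[Lemma 4.5]{HR17}, there is a $d\geq 0$ such that
\begin{equation}\label{eq:bound}
  \RG(X,P\ltensor-)\ \text{sends}\ \Dqc^{<m}(X)\ \text{into}\
  \D^{<m+d}(\Z)\ \text{for all } m.
\end{equation}
We need the following version of Lemma \ref{lem:cech}.

\begin{lemma}\label{lem:cech-twisted}
  Let $X_0$ be as in \S\ref{S:global}, let $P_0\in\Dqc(X_0)$ be
  compact, and write $P_A$ for its derived pullback to $X_A$. Then
  there is a bounded complex of flat functors $T$ such that
  $T(M)\simeq\RG(X_A,P_A\ltensor M)$ in $\D(A)$ for every
  $A_0$-algebra $A$ and every bounded complex $M$ in $\QCoh(X_A)$.
\end{lemma}
\begin{proof}
  Represent $P_0$ by a bounded complex in $\QCoh(X_0)$, using
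  \ref{fact:strict}. Then $P_0(U_\bullet)$ is a bounded complex of
  modules over the semi-cosimplicial ring
  $\mathcal{B}=\Orb(U_\bullet)$. Every $\mathcal{B}$-module is a
  quotient of a levelwise free one, and the tor-amplitude of
  $P_0(U_p)$ is bounded independently of $p$. Resolving and
  truncating, we obtain a quasi-isomorphism $V\to P_0(U_\bullet)$,
  where $V$ is a bounded complex of levelwise flat
  $\mathcal{B}$-modules (not necessarily cartesian). Put
  \[
    \check C_V(F)=\Tot\bigl(V\otimes_{\mathcal{B}}F(U_\bullet)\bigr).
  \]
  This is a bounded below complex of flat functors. On the base change
  of $U_\bullet$ to $A$, the object $P_A\ltensor M$ is represented by
  the complex of sheaves associated with
  $V\otimes_{\mathcal{B}}M(U_\bullet)$. Since the $U_p$ are affine,
  cohomological descent \cite[\S1]{HR17} gives
  $\check C_V(M)\simeq\RG(X_A,P_A\ltensor M)$. By \eqref{eq:bound} for
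  $P_0$, there is a $d$ such that $\check C_V(F)$ has no cohomology in
  degrees $>d$ for any $F\in\QCoh(X_0)$. As in the proof of Lemma
  \ref{lem:cech}, we can now take $T=\tau^{\leq d}\check C_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
  Let $W$ be an affine scheme smooth over $Y$, and let
  $g\colon X\times_YW\to W$ be the projection. The projection map
  \[
    Rg_*(P\ltensor M)\ltensor N\to Rg_*(P\ltensor M\ltensor Lg^*N)
  \]
  is an isomorphism for every $N\in\Dqc(W)$, because it is so for
  $N=\Orb_W$ and both sides preserve direct sums. Taking for $N$ a
  smooth $\Orb_W$-algebra, we see that the complexes
  $Rg_*(P\ltensor M)$ are compatible with smooth base change in $W$.
  By smooth descent, they are the restrictions of
  $Rf_*(P\ltensor M)$. We may therefore assume that $S$ and $Y$ are
  affine and that $P$ is compact.

  Choose $A$ as in the proof of Theorem \ref{thm:tame}, and choose
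  $X_0$ and $i\colon X\to X_A$ as in \ref{fact:approx}. We must show
  that $\RG(X,P\ltensor M)$ is pseudo-coherent over $A$. Since $X_0$
  is quasi-compact with finite diagonal, $\Dqc(X_0)$ has a compact
  generator $P_0$ \cite[Theorem A]{HR17}. Pushforward along an affine
  morphism is conservative and preserves direct sums, so $P_A$ and
  $Li^*P_A$ are compact generators of $\Dqc(X_A)$ and $\Dqc(X)$. Hence
  $P$ belongs to the thick subcategory generated by $Li^*P_A$
  \cite[Lemma 2.2]{Nee}. The pseudo-coherent complexes form a thick
  subcategory of $\D(A)$, so it suffices to treat $P=Li^*P_A$. In that
  case
  \[
    \RG(X,P\ltensor M)\simeq\RG(X_A,P_A\ltensor i_*M),
  \]
  so we may assume that $X=X_A$ and $P=P_A$.

  Let $T$ be as in Lemma \ref{lem:cech-twisted}. If $A'$ is a finitely
  generated $A_0$-algebra and $F$ is coherent on $X_{A'}$, then
  $P_{A'}\ltensor F$ is bounded with coherent cohomology. So $T$
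  satisfies the assumption of Theorem \ref{thm:key}, by
  \ref{fact:coherence}. Choose $d$ such that \eqref{eq:bound} holds
  for $P$ and $T^p=0$ for $p>d$. For every $m$, the complex
  $\RG(X,P\ltensor\tau^{<m}M)$ lies in $\D^{<m+d}(A)$, while
  $\RG(X,P\ltensor\tau^{\geq m}M)$ is $(m+d)$-pseudo-coherent by
  \ref{fact:strict} and Theorem \ref{thm:key}. Thus
  $\RG(X,P\ltensor M)$ is $(m+d)$-pseudo-coherent for every $m$.
\end{proof}

\end{document}
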